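# Exact Bounds on Vortex-String Coarsening with Reconnection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the coarsening of a damped vortex-string network directly from the equations of motion, for any causal reconnection rule and with no one-scale assumption. For independent Brownian strings, and for gauge strings formed in a thermal magnetic field, the inter-string distance grows on average no faster than $t^{1/2}$. For random-phase networks the exponent is at most $3/4$. In the first two cases a $t^{1/2}$ law cannot have a universal amplitude, and it requires the string motion to be ordered across the horizon. If correlations are assumed to decay, the two bounds on the exponent fall to $3/8$ and $1/2$.

## I. Introduction

A rapid symmetry-breaking transition can leave behind a tangle of line defects, whether in a superconductor, a superfluid or the early universe [1]. The tangle then coarsens as tension straightens the strings, reconnections cut off loops and friction removes energy. Its state is usually summarized by the mean distance $L$ between strings.

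The standard description is the velocity-dependent one-scale model. At constant damping $\Gamma$, Martins and Shellard [2] found the attractor

$$L^2=(1+\tilde c)\,\Gamma t, \tag{1.1}$$

where $\tilde c$ is a loop-chopping efficiency. The model has since been refined and calibrated against simulations [3], and its amplitude has recently been extracted from liquid-crystal data [4]. Energy scaling gives the same exponent [5]. These derivations assume that the network has a single lengthscale, and (1.1) also assumes a form for the loop production rate.

As far as we know, the only restrictions free of such assumptions come from counting the defects on the horizon scale $ct$ [1,6]. They take no account of friction, and in a damped medium they lie far above (1.1).

Here we combine causality with friction. A contour of size $ct$ must still be threaded by some net string flux at time $t$. If the network is to thin out, that flux must later cross the contour, and slow strings can carry it across only if there are many of them. This gives the exponent $1/2$ as a rigorous upper bound for Brownian and thermal networks. It also shows that these networks cannot follow (1.1) in the way that the one-scale picture supposes.

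The use of dissipation to obtain time-averaged coarsening bounds is due to Kohn and Otto [7], who treated conserved order parameters. The slowing of decay by conserved large-scale fluctuations is familiar from Saffman [8] and from Toussaint and Wilczek [9]. Thermal flux trapping is due to Hindmarsh and Rajantie, and its effect on string formation was studied by Blanco-Pillado, Olum and Vilenkin [10].

Section II derives exact averaged equations for the energy and the flux. Section III puts the usual horizon estimates into the precise form that we need. The new bounds are in Section IV, which can be read with just Section II and Eqs. (3.2), (3.3) and (3.5).

## II. The exact averaged equations

### A. String dynamics and reconnection

We consider thin oriented strings of constant tension in flat space, and set $c=1$. In the gauge $\dot{\bf x}\cdot{\bf x}'=0$ they obey [2,11]

$$\ddot{\bf x}+(1-\dot{\bf x}^2)\frac{\dot{\bf x}}{\Gamma}=\frac1\epsilon\left(\frac{{\bf x}'}{\epsilon}\right)',\qquad \dot\epsilon=-\frac{\dot{\bf x}^2}{\Gamma}\,\epsilon,\qquad \epsilon^2=\frac{{\bf x}'^2}{1-\dot{\bf x}^2}. \tag{2.1}$$

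Kinks and cusps are allowed, so the worldsheets need only be Lipschitz. The friction length is $\ell_{\rm f}=\Gamma/c$.

When two segments meet, a *reconnection rule* decides whether they exchange partners. The rule preserves orientation and is the same everywhere. It may use independent, identically distributed random numbers attached to the sites of a lattice, these being independent of the initial network.

We require the evolution to be *causal*: with the random numbers fixed, the history of a region up to time $t$ is determined by the initial strings within distance $t$ of it. Intercommutation with any probability, loop production, fragmentation and rejoining are all permitted. We take as given an evolution of this kind, with finitely many reconnections in each bounded region of spacetime.

### B. Initial networks

The strings start at rest on the links dual to a cubic lattice, whose spacing $a$ is our unit of length. We treat three ensembles.

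*Brownian networks* are Poisson gases of independent infinite random walks, with mean length $u$ per unit volume. These are Sznitman's random interlacements [12]. The number of walks meeting a finite set is Poisson, with mean $u$ times the capacity of the set. After first entering it they proceed as independent simple random walks. In physical units $u=a/L(0)^2$.

*Gauge networks* are formed in a divergence-free Gaussian magnetic field $B=dA$, measured in flux quanta per plaquette. Its spectrum is $u\hat k^{\,n}$ times the transverse projector, where $\hat k$ is the lattice wavenumber and $-1<n\le0$. Each site carries an independent uniform phase $\theta\in\mathbb R/\mathbb Z$. Let $\alpha$ be $d\theta-A$ reduced modulo 1 to $(-\frac12,\frac12)$. The number of strings through a plaquette is the integer

$$J=d\alpha+B. \tag{2.2}$$

The *thermal* case is $n=0$. There $u=\mu_0k_BT/\phi_0^2$ in physical units, where $T$ is the formation temperature and $\phi_0$ is the flux quantum.

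*Random-phase networks* have $A=B=0$. The phases may be continuous, or may take three equally spaced values as in Vachaspati and Vilenkin [13].

All three ensembles are invariant under lattice translations. Angular brackets denote ensemble averages, and $\int d\sigma$ includes a sum over all strings. The positive constants $\kappa$ and $C$ may change from line to line. They do not depend on $u$, $\Gamma$ or the rule.

### C. Energy evolution

For an integer $\ell\ge4$, let $w_\ell$ be the uniform probability density on a centred cube of side $\ell$, convolved with a smooth even bump of radius $\frac12$. It vanishes beyond distance $\ell$, and its lattice translates sum to one. Hence

$$\rho\equiv\frac1{L^2}=\Big\langle\int w_\ell({\bf x}-{\bf z})\,\epsilon\,d\sigma\Big\rangle,\qquad \rho v^2=\Big\langle\int w_\ell({\bf x}-{\bf z})\,\dot{\bf x}^2\epsilon\,d\sigma\Big\rangle \tag{2.3}$$

do not depend on ${\bf z}$ or $\ell$. Here $\rho$ is the energy density divided by the tension. It includes loops, which in [2] add only a small constant fraction.

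Reconnections do not change these integrals. When $\rho$ is differentiated, the term containing $\nabla w_\ell$ averages to zero, because the translates of $\nabla w_\ell$ sum to zero. Then (2.1) gives

$$\dot\rho=-\rho v^2/\Gamma. \tag{2.4}$$

So $\rho$ is non-increasing, and the Cauchy–Schwarz inequality yields

$$\int_t^{2t}\rho^{1/2}v\,dt'\le[\Gamma t\rho(t)]^{1/2},\qquad \int_t^{2t}\rho v\,dt'\le(\Gamma t)^{1/2}\rho(t). \tag{2.5}$$

Integrating the second inequality against $dt/t$, we find

$$\ln2\int_{2t_0}^\infty\rho v\,dt\le\int_{t_0}^\infty(\Gamma/t)^{1/2}\rho\,dt. \tag{2.6}$$

### D. Flux evolution

The rate at which the strings sweep out oriented area is the *sweep field*

$${\bf S}({\bf z},t)=\int\delta({\bf x}-{\bf z})\;\dot{\bf x}\wedge{\bf x}'\,d\sigma .$$

Its size after averaging over a length $\ell$ is

$$s_\ell(t)=\sup_{\bf z}\big\langle|(w_\ell*{\bf S})({\bf z},t)|\big\rangle\le\rho v, \tag{2.7}$$

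where we used $|{\bf x}'|\le\epsilon$. For any smooth compactly supported vector field $\boldsymbol\psi$, integration by parts along the strings gives

$$\frac d{dt}\int\boldsymbol\psi({\bf x})\cdot{\bf x}'\,d\sigma=\int(\nabla\wedge\boldsymbol\psi)\cdot(\dot{\bf x}\wedge{\bf x}')\,d\sigma. \tag{2.8}$$

The line integral on the left is unchanged by reconnections, so this is Faraday's law for the whole network.

Fix a large integer $R$, which will serve as both a length and a time. Let $\Sigma$ be the square $[-8R,8R]^2\times\{0\}$ and let $\mathcal C$ be its boundary. Write $\Phi_{\bf y}(t)$ for the net number of strings through $\Sigma+{\bf y}$, and define the smoothed flux

$$F(t)=\int w_R({\bf y})\,\Phi_{\bf y}(t)\,d^3y .$$

Equation (2.8), with $\boldsymbol\psi={\bf e}_3\int_\Sigma w_R({\bf x}-{\bf z})\,d^2z$, reads $\dot F=\oint_{\mathcal C}(w_R*{\bf S})\cdot d{\bf z}$. By (2.3), $\langle|F|\rangle$ is at most $\rho$ times the area of $\Sigma$. Therefore, for any $t_1\ge R$,

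$$\langle|F(R)|\rangle\le256R^2\rho(t_1)+64R\int_R^{t_1}s_R\,dt. \tag{2.9}$$

There is also an unsmoothed version. By the area formula, for almost every translate of a polygonal path, $\int dt\int{\bf S}\cdot d{\bf z}$ is an integer, namely the signed number of strings that cross the path. Averaged over translations in the centred unit cube $Q$, the mean unsigned crossing rate is at most $\rho v$ per unit length. Thus

$$\int_Q\langle|\Phi_{\bf y}(R)|\rangle\,d^3y\le256R^2\rho(t_1)+64R\int_R^{t_1}\rho v\,dt. \tag{2.10}$$

## III. Flux on the horizon scale

We now bound the left-hand sides of (2.9) and (2.10). The sizes found are those expected from [1,6,10]. We need them to hold at time $R$ for every causal rule. Throughout, $R$ exceeds a threshold that depends only on the initial ensemble.

The change $F(R)-F(0)$ depends only on the history within distance $R$ of $\mathcal C$. Since strings have no ends, $F(0)-\Phi_{\bf 0}(0)$ is an average of fluxes through ribbons lying in the same region. By causality,

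$$F(R)=\Phi_{\bf 0}(0)+G, \tag{3.1}$$

where $G$ depends only on the random numbers and on the initial strings within $2R$ of $\mathcal C$. We call the points within $3R$ of $\mathcal C$ the *tube*.

### A. Brownian networks

Let $X$ count the walks that avoid the tube and have net flux $+1$ through $\Sigma$. It is a Poisson variable, independent of all the other walks. By (3.1) it is therefore independent of $F(R)-X$.

The ball of radius $20R$ about the origin contains $\Sigma$ and the tube. Its capacity is at least $\kappa R$, so on average at least $\kappa uR$ walks enter it. From any entry point, consider a route that follows the sphere to its south pole and then climbs the axis to height $60R$. This route crosses $\Sigma$ once and stays at least $8R$ from $\mathcal C$.

By Donsker's theorem and the support theorem for Brownian motion, a walk follows the route to within $R$ with probability at least $\kappa$, uniformly in the entry point. It then never returns to the ball with probability at least $\frac12$. Such a walk is counted by $X$, so $\langle X\rangle\ge\kappa uR$.

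A Poisson variable of mean $\lambda\ge1$ satisfies $\langle|X-b|\rangle\ge\kappa\sqrt\lambda$ for every real $b$. Conditioning on $F(R)-X$ gives

$$\langle|F(R)|\rangle\ge\kappa(uR)^{1/2}. \tag{3.2}$$

### B. Gauge networks

We add flux that links the tube without changing anything inside it. Take the square loop with corners $(0,0,\pm8R)$ and $(16R,0,\pm8R)$, shifted onto the dual lattice. It links $\mathcal C$ once.

Translate this loop by ${\bf y}_1-{\bf y}_2$, where the ${\bf y}_i$ are independent and uniform in $\{0,\dots,R-1\}^3$. Let $h$ be the resulting mean flux field. It is divergence-free, vanishes in the tube and carries unit flux through $\Sigma$. It occupies at most $CR^3$ plaquettes, with $|h|\le CR^{-2}$ and lattice derivatives at most $CR^{-3}$. Hence $\|h\|_2^2\le C/R$ and $\|\nabla h\|_2^2\le C/R^3$.

For a positive integer $m$, replace $B$ by $B+mh$. The circulation of the added vector potential around any closed lattice path in the tube is $m$ times a linking number. That number is the same for all the translated loops, since they can be moved into one another without meeting the tube. The circulation is therefore an integer.

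It follows that in the tube the added potential equals $d\chi$ modulo 1, for some fixed $\chi$. Replace $\theta$ by $\theta+\chi$ there. Then $\alpha$ and $J$ are unchanged in the tube, and so is $G$. By (2.2) and (3.1), $F(R)$ increases by exactly $m$.

Shifting the phases does not alter their distribution. The Gaussian shift has relative entropy

$$H=\frac{m^2}{2u}\int\frac{d^3k}{(2\pi)^3}\,\hat k^{-n}|\tilde h({\bf k})|^2\le\frac{m^2}{2u}\,\|h\|_2^{2+n}\|\nabla h\|_2^{-n}\le\frac{Cm^2}{u}R^{\,n-1},$$

by Hölder's inequality. Choose $m=\lfloor\kappa u^{1/2}R^{(1-n)/2}\rfloor$, with $\kappa$ small enough that $H\le\frac12$. By Pinsker's inequality, probabilities then change by at most $\sqrt{H/2}\le\frac12$.

The events $|F(R)|<m/2$ and $|F(R)+m|<m/2$ are disjoint, and their probabilities differ by at most $\frac12$. So the first has probability at most $\frac34$, and

$$\langle|F(R)|\rangle\ge m/8\ge\kappa u^{1/2}R^{(1-n)/2}. \tag{3.3}$$

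For thermal networks this coincides with (3.2).

### C. Random-phase networks

Divide space into three regions,

$$W_1=\{x_2>0\},\qquad W_2=\{x_2\le0,\ x_1\le0\},\qquad W_3=\{x_2\le0,\ x_1>0\}.$$

The points $P_1=(0,8R,0)$, $P_2=(-8R,-8R,0)$ and $P_3=(8R,-8R,0)$ lie in the corresponding regions and cut $\mathcal C$ into three arcs. The arc from $P_i$ to $P_j$ stays at least $8R$ from the third region.

Fix a generic ${\bf y}\in Q$. Let $\Omega_{ij}$ be the sum of $\alpha$ along this arc, plus the signed number of strings that cross its translate by ${\bf y}$ before time $R$. Then

$$\Phi_{\bf y}(R)=\Omega_{12}+\Omega_{23}+\Omega_{31},\qquad \Omega_{ij}\equiv\theta(P_j)-\theta(P_i)\pmod1. \tag{3.4}$$

Now add $\varphi_i\in\{0,\frac13,\frac23\}$ to every phase in $W_i$. This preserves the ensemble. By causality $\Omega_{ij}$ does not depend on the third shift, and a common shift leaves $\alpha$ and the strings unchanged. Hence $\Omega_{ij}$ changes by an amount $g_{ij}(\varphi_j-\varphi_i)$, with $g_{ij}(0)=0$ and $g_{ij}(\varphi)\equiv\varphi$ modulo 1.

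Suppose that the flux vanished for all nine choices of relative shifts. Then

$$g_{12}(\varphi)+g_{23}(\varphi')+g_{31}(-\varphi-\varphi')=0 .$$

Setting each argument to zero in turn shows that $g_{23}=g_{12}$ and that $g_{12}$ is additive. A real additive function on a finite group vanishes, which contradicts $g_{12}(\frac13)\equiv\frac13$. At least one of the nine choices therefore has nonzero flux, and

$$\langle|\Phi_{\bf y}(R)|\rangle\ge\tfrac19. \tag{3.5}$$

## IV. Network evolution at constant damping

### A. The friction-dominated regime

#### 1. Growth of the lengthscale

Consider first a Brownian or thermal network, and suppose that $\rho\to0$. Letting $t_1\to\infty$ in (2.9) and using (3.2) or (3.3), we obtain

$$\int_R^\infty\rho v\,dt\ \ge\int_R^\infty s_R\,dt\ \ge\ \kappa_0\,(u/R)^{1/2}, \tag{4.1}$$

with a fixed constant $\kappa_0>0$. Take $R=\lceil2t_0\rceil$, apply (2.6) and restore physical units. For every causal rule and every sufficiently late $t_0$,

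$$\boxed{\ \frac{t_0^{1/2}}2\int_{t_0}^\infty\frac{\Gamma t}{L^2(t)}\,\frac{dt}{t^{3/2}}\ \ge\ \kappa\,(u\ell_{\rm f})^{1/2}.\ } \tag{4.2}$$

If $\rho$ does not tend to zero, the integral diverges and (4.2) still holds.

The weight in (4.2) integrates to one. The left-hand side is thus a time average of $\Gamma t/L^2$, which the one-scale model sets equal to $1/(1+\tilde c)$. No mechanism of loop production can drive this average to zero, so $L$ cannot outgrow $t^{1/2}$.

The bound can be localized in time. Take $R\ge\Gamma$ and $t_1=R^{3/2}\Gamma^{-1/2}$, and let $D$ be the maximum of $\Gamma t\rho$ on $[R,t_1]$. Summing (2.5) over successive doublings gives $\int_R^{t_1}\rho v\,dt\le4D(\Gamma R)^{-1/2}$. The right-hand side of (2.9) is then at most $512D(R/\Gamma)^{1/2}$. Hence

$$\max_{R\le t\le t_1}\frac{\Gamma t}{L^2}\ge\kappa(u\ell_{\rm f})^{1/2}. \tag{4.3}$$

The steps leading to (4.2) also apply to the other ensembles. Using (3.3) in (2.9), or (3.5) in (2.10), we find

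$$\int_{t_0}^\infty\left(\frac\Gamma t\right)^{1/2}\frac{dt}{L^2}\ \ge\ \begin{cases}\kappa\,u^{1/2}\,t_0^{-(1+n)/2}&\text{gauge},\\[2pt] \kappa/t_0&\text{random phases}.\end{cases} \tag{4.4}$$

If $L\propto t^\nu$, the first line gives $\nu\le(2+n)/4$. For every $n<0$, therefore, the $t^{1/2}$ law fails by a power of $t$, however the strings reconnect. The second line gives $\nu\le3/4$: on average, $L$ is bounded by the geometric mean of the horizon $ct$ and the diffusion length $(\Gamma t)^{1/2}$.

#### 2. Failure of one-scale evolution

We next ask whether a Brownian or thermal network can reach the exponent $1/2$. Suppose that $\Gamma t\rho\le D$ at all late times. Summing (2.5) gives

$$\int_t^\infty\rho v\,dt'\le4D(\Gamma t)^{-1/2}. \tag{4.5}$$

Put $\delta=\kappa_0(u\Gamma)^{1/2}/8D$. Comparing (4.1) with (4.5) shows that $\delta\le\frac12$. By (4.5), times later than $R/\delta^2$ supply at most half of the right-hand side of (4.1). Consequently

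$$\int_R^{R/\delta^2}s_R\,dt\ \ge\ \frac{\kappa_0}2\left(\frac uR\right)^{1/2}\ \ge\ \delta\int_R^{R/\delta^2}\rho v\,dt .$$

For every large $R$ there is thus a time $t\in[R,R/\delta^2]$ at which

$$s_R(t)\ge\delta\,\rho v>0. \tag{4.6}$$

Recall that $\rho v$ is the largest value that $s_R$ can take. Equation (4.6) says that a fixed fraction of all the string motion adds coherently over a region comparable with the horizon.

This region is much larger than

$$\xi=\max\{L,(\Gamma t)^{1/2}\}.$$

Indeed, (2.9) with $t_1=R$ gives the plain horizon bound $L\le Cu^{-1/4}t^{3/4}$, so $R/\xi(t)\to\infty$.

In a one-scale network, segments much further apart than $\xi$ move independently and their sweep fields average out. At the least, this means that

$$s_\ell(t)\le\eta(\ell/\xi)\,\rho v \tag{4.7}$$

for some fixed function $\eta$ that vanishes at infinity. But (4.7) contradicts (4.6), however slowly $\eta$ decays. *No causal reconnection rule gives a Brownian or thermal network both the growth law (1.1) and the absence of long-range order (4.7).*

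#### 3. Networks with decaying correlations

A rate of decay in (4.7) lowers the exponents further. In this subsection only, we assume that for all $t>0$ and $\ell\ge\xi$,

$$s_\ell(t)\le K\,(\xi/\ell)^\beta\rho v, \tag{4.8}$$

with constants $K\ge1$ and $\beta>0$. This is an equal-time property that a simulation could test. Independent cells of size $\xi$ would give $\beta=3/2$, and we need less than that.

For a Brownian or thermal network, assume that $\beta>1/2$. We may take $\beta\le1$, since lowering $\beta$ weakens (4.8). Suppose that $\rho\le\bar\rho\equiv D(\Gamma t)^{-3/4}$ at all late times. Eventually $\Gamma t\bar\rho\ge1$, and then $\rho^{1/2}\xi^\beta\le\bar\rho^{1/2}(\Gamma t)^{\beta/2}$ for either value of $\xi$. Together with (2.7) this gives

$$s_R\le K\rho^{1/2}v\;\bar\rho^{1/2}\min\{1,q^{\beta/2}\},\qquad q=\Gamma t/R^2 .$$

By the first inequality in (2.5),

$$\int_t^{2t}s_R\,dt'\le2KD\,R^{-1/2}\min\{q^{-1/4},\,q^{\beta/2-1/4}\}.$$

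The sum over doublings of $t$ converges geometrically on both sides of $q=1$, uniformly in $R$. Comparison with (4.1) bounds $D$ from below, so

$$\limsup_{t\to\infty}\frac{(\Gamma t)^{3/4}}{L^2}\ \ge\ \frac{\kappa_\beta}{K}\,u^{1/2}, \tag{4.9}$$

where $\kappa_\beta>0$ depends only on $\beta$. Thus $\nu\le3/8$.

For a random-phase network, assume that $\beta>1$. We show that for no $\gamma>2$ can one have

$$L^2\ge\Gamma t\,(\ln t)^\gamma\quad\text{at all late times}, \tag{4.10}$$

so that $\nu\le1/2$. If (4.10) held, then $\xi=L$ eventually, and (2.5) would give

$$\int_0^\infty\rho v\,dt<\infty,\qquad\int_0^\infty\rho v\,\xi\,dt<\infty. \tag{4.11}$$

Surround each lattice site by a unit cube. To a generic polygonal path assign the sum of $\alpha$ over the cube faces that it crosses, plus the signed number of strings that ever cross it. This is finite by (4.11). For a closed path it is the late-time limit of the flux, which is zero because $\rho\to0$.

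These numbers are therefore the increments of a real function $\Theta({\bf z})$, defined almost everywhere. We fix $\Theta$ up to an integer by requiring that $\Theta\equiv\theta$ modulo 1 in each cube. Its gradient is $\alpha$, concentrated on the faces, plus $\int_0^\infty{\bf S}\,dt$.

Let $\Theta_\ell=w_\ell*\Theta$. The variables $\alpha$ are bounded, have zero mean and are independent on disjoint links. Hence

$$b_\ell\equiv\sup_{\bf z}\langle|\nabla\Theta_\ell|\rangle\le C\ell^{-3/2}+\int_0^\infty s_\ell\,dt .$$

Comparing both $\Theta_\ell$ and $\Theta_{2\ell}$ with $w_\ell*w_{2\ell}*\Theta$ gives

$$\langle|\Theta_{2\ell}-\Theta_\ell|\rangle\le2\ell\,b_\ell+\ell\,b_{2\ell}.$$

For $\beta>1$, the sum of $\ell\min\{1,(\xi/\ell)^\beta\}$ over $\ell=2^j$ is at most a constant times $\xi$. By (4.8) and (4.11), $\sum\ell\,b_\ell$ converges. So $\Theta_{2^j}({\bf z})$ has an almost sure limit $\Theta_\infty$, which is independent of ${\bf z}$ because $b_{2^j}\to0$.

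The number $e^{2\pi i\Theta_\infty}$ is then a translation-invariant function of independent, identically distributed site variables. By ergodicity it is not random. Yet adding $\frac13$ to all the phases preserves the ensemble and multiplies this number by $e^{2\pi i/3}$. This contradiction excludes (4.10).

#### 4. Discussion

The upper bounds on the exponent in $L\propto t^\nu$ are as follows.

| Initial network | Horizon counting | Causality and friction | Assuming also (4.8) |
|---|---|---|---|
| Random phases | $1$ | $3/4$ | $1/2$ (for $\beta>1$) |
| Brownian or thermal | $3/4$ | $1/2$ | $3/8$ (for $\beta>1/2$) |

The one-scale model cannot distinguish the two rows, since it describes a network by $L$ and $v$ alone. Single strings look like random walks in both. In a random-phase network, however, different strings are correlated so that their fluxes cancel on large scales. In the other networks they are not.

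There is no conflict with the $t^{1/2}$ law seen after random-phase quenches, for which it remains the natural ceiling. A thermal network may also follow that law for a long time, because (4.9) exceeds the density in (1.1) only when $(\Gamma t)^{1/2}$ is of order $1/u$ or more. The analogy with particle–antiparticle annihilation [9] suggests that $\rho\propto t^{-3/4}$ is the true law thereafter. We have not proved this.

### B. Initially free networks

Nothing above required the strings to be slow. The results therefore cover networks that start with $L(0)\ll\ell_{\rm f}$, which in the one-scale model relax rapidly to the same attractor (1.1) [2].

Suppose that a Brownian network has $L^2/\Gamma t\to\mathcal A$. With $u=a/L(0)^2$, Eq. (4.2) requires

$$\mathcal A\le C\,\frac{L(0)}{(a\ell_{\rm f})^{1/2}}. \tag{4.12}$$

For $a=L(0)$ the right-hand side is $C[L(0)/\ell_{\rm f}]^{1/2}$, which can be made arbitrarily small. No amplitude independent of the initial state, such as $1+\tilde c$, can therefore describe all these networks. This conclusion uses neither (4.7) nor (4.8).

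## V. Conclusions

We have replaced the closure assumptions of the one-scale model by exact energy and flux balances that hold through arbitrary causal reconnections. For Brownian and thermal networks they give the time-averaged $t^{1/2}$ bound (4.2). They also show that a $t^{1/2}$ law for these networks could have neither a universal amplitude nor short-ranged correlations. For random-phase networks they lower the horizon exponent from $1$ to $3/4$.

All our results bound $L$ from above, and we have not shown that any rule attains them. The exponents in the last column of the table depend on hypothesis (4.8). The analysis is for oriented strings of constant tension with no noise after the quench, so global strings and unoriented nematic disclinations need separate treatment.

The difference between the two classes of network can be tested by evolving gauge strings with and without an initial thermal magnetic field, and measuring $s_\ell$ together with $L$.
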